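# A short proof of the Cai–Yuan phase transition for the mean of functional data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Yuan (2011) found the minimax rates for estimating the mean of $n$ random curves, each observed with noise at $m$ points, and showed that smoothing splines attain them. The rate is $m^{-2r}+n^{-1}$ for a common design and $(nm)^{-2r/(2r+1)}+n^{-1}$ for an independent design. We give a short, self-contained proof of both upper bounds and both lower bounds. The upper bounds follow from one deterministic inequality between upper and lower Darboux sums. The random design enters only through the mean and variance of a binomial count. We also show that the printed upper bounds omit two necessary hypotheses.

## 1. The theorem

Fix an integer $r\ge1$. Let $\|\cdot\|$ be the $L^2$ norm and put $J(f)=\|f^{(r)}\|^2$. Let $H=W_2^r[0,1]$, a Hilbert space with squared norm $\|f\|^2+J(f)$.

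Let $X_1,\dots,X_n$ be independent copies of a random element $X$ of $H$ with mean $g_0$. We observe the design points $T_{ij}\in[0,1]$ and

$$Y_{ij}=X_i(T_{ij})+\varepsilon_{ij},\qquad 1\le i\le n,\quad 1\le j\le m_i .$$

The errors are independent and centred, with variance $\sigma^2>0$. The curves, the design and the errors are independent of one another. For $M_0,V>0$, let $\mathcal P$ be the class of laws of $X$ with

$$\mathbb E J(X)\le M_0,\qquad \mathbb E\|X-g_0\|^2\le V .$$

Let $m=(n^{-1}\sum_i m_i^{-1})^{-1}$ be the harmonic mean of the $m_i$, and put $N=nm$. For $\lambda>0$, the smoothing spline is

$$\hat g=\arg\min_{g\in H}\Big\{\frac1n\sum_{i=1}^n\frac1{m_i}\sum_{j=1}^{m_i}\big(Y_{ij}-g(T_{ij})\big)^2+\lambda J(g)\Big\}.\tag{1}$$

Throughout, $a\ge1$ is an arbitrary fixed constant. Constants $C$ depend only on $r,M_0,V,\sigma,a$ and the design constant $c_0$ or $C_0$ below. Constants $C_r$ depend only on $r$. The constant $d>0$ depends only on $r,M_0,V,\sigma$.

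**Theorem 1 (independent design).** *Let the $T_{ij}$ be i.i.d. with a density $\eta\ge c_0>0$, and put $\rho=N^{-2r/(2r+1)}+n^{-1}$.*

**(a)** *Suppose $a^{-1}N^{-2r/(2r+1)}\le\lambda\le a\rho$ and $N\ge(3r/c_0)^{2r+1}$. Then for all $m_1,\dots,m_n$, all laws in $\mathcal P$ and all $D>0$,*

$$\mathbb P\big(\|\hat g-g_0\|^2>D\rho\big)\le \frac CD+16N^{-1/3}.$$

**(b)** *If the errors are Gaussian and all $m_i=m$, then every estimator $\tilde g$ satisfies*

$$\sup_{\mathcal P}\mathbb P\big(\|\tilde g-g_0\|^2>d\rho\big)\ge\frac1{28}.$$

**Theorem 2 (common design).** *Let $m_i=m$ and $T_{ij}=T_j$, where $0=T_0\le T_1\le\dots\le T_m\le T_{m+1}=1$. Put $\rho=m^{-2r}+n^{-1}$.*

**(a)** *Let the design be deterministic, with $\max_{0\le j\le m}(T_{j+1}-T_j)\le C_0/m$. If $m<6rC_0$, assume that some $r$ design points are pairwise at least $1/a$ apart. Let $0<\lambda\le a\rho$. Then*

$$\sup_{\mathcal P}\mathbb E\|\hat g-g_0\|^2\le C\rho$$

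*in each of the following cases:*

1. *$\lambda\ge a^{-1}\min(m^{-2r},n^{-1})$;*
2. *distinct design points are at least $1/(am)$ apart;*
3. *$r=1$.*

**(b)** *For any common design, fixed or random, and any error law, every estimator $\tilde g$ satisfies*

$$\sup_{\mathcal P}\mathbb P\big(\|\tilde g-g_0\|^2>d\rho\big)\ge\frac1{28}.$$

In both theorems the term $n^{-1}$ takes over when $m$ reaches the order $n^{1/(2r)}$. This is the phase transition.

### Relation to the printed statements

Theorems 1(a), 1(b), 2(a) and 2(b) are finite-sample forms of Theorems 3.2, 3.1, 2.2 and 2.1 of Cai and Yuan [3]. Their Theorem 3.1 takes a supremum over sampling frequencies, and its proof also uses equal frequencies and Gaussian errors.

The proviso for $m<6rC_0$ only keeps very small designs from degenerating. Every fixed design with $r$ distinct points satisfies it for some $a$. With fewer than $r$ distinct points, (1) does not determine $\hat g$.

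There are two further differences. Section 7 shows that the printed statements are false without them.

* **The variance bound.** The class in [3] is defined without $V$, although the proof there uses $\mathbb E\|X\|_H^2<\infty$. No uniform upper bound holds over that larger class. Our lower bounds apply to it, by taking $V=1$.
* **Very small $\lambda$.** Theorem 2.2 of [3] does not list cases 1–3. For $r\ge2$ and unseparated design points it fails when $\lambda$ is too small, and case 1 gives the sharp threshold.

## 2. Earlier proofs, and what is new

For the independent design, Cai and Yuan [3] expand in an eigenbasis of the penalty. They introduce a population minimizer and a linearized estimator, and control the remainder in a scale of interpolation norms, using a product inequality. The argument is written out for uniform $\eta$. Their common-design proof is separate and rests on spline approximation theory. Their lower bounds use Assouad's lemma, the Varshamov–Gilbert bound and Fano's lemma.

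Later work extends the result in several directions:

* Zhang and Wang [12] treat local linear smoothers, and Xiao [11] treats penalized splines.
* Kalogridis and Van Aelst [6] treat robust smoothing splines.
* The paper [13] treats robust thin-plate splines under both designs, using reproducing kernels and empirical process theory.
* Gupta and Sriperumbudur [5] treat spectral regularization with general weights and rough sample paths. They assume a uniform design, eigenvalue decay and fourth moments.

The general ridge-regression method [4] needs an estimate for a population covariance operator and a concentration bound for its empirical version. Mourtada and Rosasco [7] replace that concentration bound by exchangeability and operator convexity, for i.i.d. observations and a full-norm penalty.

**The contribution here is the proof, not the rates.** We condition on the design and never compare an empirical operator with a population operator. We cut $[0,1]$ into $K$ cells of equal design probability. If every cell receives at least half its expected weight and $\lambda\gtrsim K^{-2r}$, we show that

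$$\mathbb E\big(\|\hat g-g_0\|^2\mid\text{design}\big)\le C\Big(\lambda+\frac K{n^2}\sum_{i,k}p_{ik}^2\Big),$$

where $p_{ik}$ is the fraction of the points of curve $i$ that lie in cell $k$. The sum $\sum_kp_{ik}^2$ is the chance that two points, drawn with replacement from those of curve $i$, share a cell. Its mean is at most $1/K+1/m_i$. These two terms give the two regimes of the phase transition.

No eigenvalues, covariance kernels, linearization, entropy bounds or operator inequalities are needed. The argument covers unequal $m_i$, unbounded densities and errors with only two moments. The same two lemmas handle the common design. To my knowledge, this proof and the sharp threshold in case 1 are new.

The ingredients have classical sources. Lemma 3 is a variant of the sampling inequalities of spline theory [8, 10], proved by the usual device of local polynomial interpolation. The useful feature of this variant is that it bounds the sum of the cell maxima, for cells of arbitrarily unequal lengths. Lemma 4 is the usual bias–variance decomposition. Section 6 is Assouad's argument [2, 9], written out in full.

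## 3. Two lemmas

Let $0=t_0\le\dots\le t_K=1$. Call the intervals $I_k=[t_{k-1},t_k]$ *cells*, and put

$$S(f)=\sum_{k=1}^K\max_{I_k}f^2 .$$

If all cells have length at most $h$, then $\|f\|^2\le hS(f)$.

**Lemma 3.** *Suppose all cells have length at most $h\le1/(3r)$. Then for every $f\in H$,*

$$S(f)\le C_r\Big(\sum_{k=1}^K\min_{I_k}f^2+h^{2r-1}J(f)\Big).$$

*Proof.* Let $x_k$ minimize $f^2$ on $I_k$. Group consecutive cells into blocks, closing a block as soon as its length reaches $3rh$. Attach any leftover cells to the last block. Every block then has length between $3rh$ and $7rh$.

Fix a block $B$ with left endpoint $b$. For $l=0,\dots,r-1$, take a cell of the block containing $b+3lh$, and let $y_l$ be its point $x_k$. The $y_l$ are at least $h$ apart.

Let $p$ be the polynomial of degree less than $r$ that agrees with $f$ at the $y_l$. Rescaling $B$ to $[0,1]$ preserves $\int_B|p'|$ and leaves the nodes at least $1/(7r)$ apart. So Lagrange's formula gives $\int_B|p'|\le C_r\sum_l|f(y_l)|$.

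The function $u=f-p$ has $r$ zeros in $B$. For $1\le q<r$, Rolle's theorem gives a zero of $u^{(q)}$ in $B$, so $\int_B|u^{(q)}|\le|B|\int_B|u^{(q+1)}|$. Hence $\int_B|u'|\le|B|^{r-1}\int_B|f^{(r)}|$. By Cauchy–Schwarz,

$$\Big(\int_B|f'|\Big)^2\le C_r\Big(\sum_lf(y_l)^2+|B|^{2r-1}\int_B(f^{(r)})^2\Big).\tag{2}$$

Finally, $\max_{I_k}|f|\le|f(x_k)|+\int_{I_k}|f'|$. Summing over the cells of the block gives

$$\sum_k\max_{I_k}f^2\le2\sum_kf(x_k)^2+2\Big(\int_B|f'|\Big)^2 .$$

Insert (2) and sum over the blocks. ∎

With $3r$ equal cells, the lemma gives the familiar bound

$$\max_{[0,1]}f^2\le C_r\big(\|f\|^2+J(f)\big).\tag{3}$$

Now fix the design, write $\mathbb E_T$ for expectation given the design, and put $\xi_{ij}=Y_{ij}-g_0(T_{ij})$. These residuals are centred, and residuals from different curves are independent. We have $J(g_0)+\mathbb EJ(X-g_0)=\mathbb EJ(X)\le M_0$. Together with (3), applied to $X-g_0$, this gives

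$$J(g_0)\le M_0,\qquad \mathbb E_T\,\xi_{ij}^2\le s^2:=\sigma^2+C_r(V+M_0).\tag{4}$$

Define

$$\|f\|_T^2=\frac1n\sum_i\frac1{m_i}\sum_jf(T_{ij})^2,\qquad Q(f)=\|f\|_T^2+\lambda J(f),\qquad L_i(f)=\frac1{m_i}\sum_j\xi_{ij}f(T_{ij}).$$

**Lemma 4.** *Suppose $\|f\|^2\le\kappa Q(f)$ on $H$ for some finite $\kappa$. Then (1) has a unique solution, and $e=\hat g-g_0$ satisfies*

$$\mathbb E_T\,Q(e)\le\lambda M_0+\frac1{n^2}\sum_i\mathbb E_T\sup_{Q(f)\le1}L_i(f)^2 .$$

*Proof.* By the hypothesis and (3), $Q^{1/2}$ is an equivalent Hilbert norm on $H$. In its inner product, let $u_i$ represent $L_i$, and let $v$ represent $f\mapsto\lambda\int g_0^{(r)}f^{(r)}$. Then $Q(u_i)=\sup_{Q(f)\le1}L_i(f)^2$, and Cauchy–Schwarz gives $Q(v)\le\lambda J(g_0)$.

At $g=g_0+f$, the criterion in (1) equals

$$Q(f)-\frac2n\sum_iL_i(f)+2\lambda\int g_0^{(r)}f^{(r)}$$

plus a term free of $f$. Completing the square gives $e=n^{-1}\sum_iu_i-v$.

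Each $u_i$ is a fixed linear function of the residuals of curve $i$. So the $u_i$ are independent and centred, and $\mathbb E_TQ(e)=Q(v)+n^{-2}\sum_i\mathbb E_TQ(u_i)$. ∎

## 4. Independent design: proof of Theorem 1(a)

Let $K=\lceil N^{1/(2r+1)}\rceil$. Cut $[0,1]$ into $K$ cells, each of $\eta$-probability $1/K$. Their lengths are at most $h=1/(c_0K)\le1/(3r)$. Almost surely no design point is an endpoint of a cell.

Let $p_{ik}$ be the fraction of $T_{i1},\dots,T_{im_i}$ that lie in $I_k$, and let $\bar p_k=n^{-1}\sum_ip_{ik}$. Since $m_ip_{ik}$ is binomial,

$$\mathbb Ep_{ik}=\frac1K,\qquad\operatorname{Var}p_{ik}\le\frac1{Km_i},\qquad\operatorname{Var}\bar p_k\le\frac1{KN}.\tag{5}$$

Let $G$ be the event that $\bar p_k\ge1/(2K)$ for all $k$. By Chebyshev's inequality and a union bound,

$$\mathbb P(G^c)\le4K^2/N\le16N^{-1/3}.$$

Fix a design in $G$. Then $\sum_k\min_{I_k}f^2\le2K\|f\|_T^2$. Also $h^{2r-1}\le CK\lambda$, because $K^{-2r}\le a\lambda$. So Lemma 3 gives

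$$S(f)\le CK\,Q(f),\qquad\text{and hence}\qquad\|f\|^2\le C\,Q(f).\tag{6}$$

Put $A_{ik}=m_i^{-1}\sum_{j:\,T_{ij}\in I_k}|\xi_{ij}|$. By Cauchy–Schwarz,

$$L_i(f)^2\le\Big(\sum_kA_{ik}\max_{I_k}|f|\Big)^2\le S(f)\sum_kA_{ik}^2 .$$

By (4), $\mathbb E_T|\xi_{ij}\xi_{ij'}|\le s^2$ for all $j,j'$, so $\mathbb E_TA_{ik}^2\le s^2p_{ik}^2$. Lemma 4 and (6) now give

$$\mathbb E_T\|e\|^2\le C\Big(\lambda+\frac K{n^2}\sum_{i,k}p_{ik}^2\Big)\qquad\text{on }G.$$

By (5), $\mathbb E\sum_kp_{ik}^2\le1/K+1/m_i$. Therefore

$$\mathbb E\big[\|e\|^2\mathbf 1_G\big]\le C\Big(\lambda+\frac1n+\frac KN\Big)\le C\rho .$$

Markov's inequality and the bound on $\mathbb P(G^c)$ finish the proof. ∎

## 5. Common design: proof of Theorem 2(a)

Suppose first that $m\ge6rC_0$. Use the cells $I_1=[0,T_2]$ and $I_j=[T_j,T_{j+1}]$ for $2\le j\le m$, with $h=2C_0/m$. Since $T_j\in I_j$, Lemma 3 gives

$$\|f\|^2\le C\big(\|f\|_T^2+m^{-2r}J(f)\big).\tag{7}$$

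If $m<6rC_0$, apply the argument for (2) to $B=[0,1]$, with the $r$ separated design points as nodes. The constant now depends on $a$ as well, and (7) follows because $m$ is bounded.

By Cauchy–Schwarz, $L_i(f)^2\le\|f\|_T^2\,m^{-1}\sum_j\xi_{ij}^2$. So Lemma 4 gives

$$\mathbb E\|e\|_T^2+\lambda\,\mathbb EJ(e)\le\lambda M_0+s^2/n\le C\rho.\tag{8}$$

**Case 1.** By the first inequality in (8),

$$m^{-2r}\mathbb EJ(e)\le M_0m^{-2r}+s^2\,\frac{m^{-2r}n^{-1}}{\lambda}\le(M_0+as^2)\rho .$$

Now apply (7) and (8).

**Case 2.** Fix a smooth function $\varphi$ supported in $(-\frac12,\frac12)$, with $0\le\varphi\le1=\varphi(0)$. For each distinct design point $x$, let $\zeta_x$ be the average of all residuals at $x$. Then $\mathbb E\zeta_x^2\le s^2/n$. Put

$$w(t)=\sum_x\zeta_x\,\varphi\big(am(t-x)\big).$$

The summands have disjoint supports, so $\mathbb EJ(w)\le Cm^{2r}/n$.

At each $x$, the function $g_0+w$ equals the average of the observations there. It therefore minimizes the first term in (1), which forces $J(\hat g)\le J(g_0+w)$. Thus $\mathbb EJ(e)\le C(1+m^{2r}/n)$. Now apply (7) and (8).

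**Case 3.** The function $\hat g$ minimizes $\int(g')^2$ given its values at the design points. So it is linear between consecutive design points and constant on the two end gaps. For $t$ in any gap $I$, it follows that

$$|e(t)|\le\max_x|e(x)|+\int_I|g_0'|,$$

where $x$ ranges over the one or two design points bounding $I$. Squaring, integrating and summing over the gaps gives $\|e\|^2\le C(\|e\|_T^2+m^{-2}M_0)$. Now apply (8). ∎

*Remarks.* In cases 2 and 3 the bound is uniform as $\lambda\downarrow0$. By Fatou's lemma it also holds for the limit, the spline interpolating the pointwise averages.

Sections 4 and 5 use the model only through (4) and the fact that residuals are centred and independent across curves. They therefore also cover rough sample paths and arbitrary dependence within a curve, whenever (4) holds.

## 6. The lower bounds: proof of Theorems 1(b) and 2(b)

We use one elementary fact. Consider two equally likely Gaussian laws with covariance $\tau^2I$ and means at most $2\tau$ apart. The optimal test picks the nearer mean, so every test errs with probability at least $\Phi(-1)>1/7$, where $\Phi$ is the standard normal distribution function.

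Since $\rho$ is at most twice its larger term, we may treat the two terms separately.

**The term $1/n$.** Let $X$ be a constant function whose value is Gaussian with mean $\pm\sqrt{V/n}$ and variance $V$. Both laws lie in $\mathcal P$. Even given all $n$ curves, every guess of the sign errs with average probability at least $1/7$. Apply this to the sign of $\int\tilde g$. Under one of the two laws,

$$\mathbb P\big(\|\tilde g-g_0\|^2\ge V/n\big)\ge1/7.\tag{9}$$

**The other term.** Take $K=2m$ for the common design and $K=\lceil N^{1/(2r+1)}\rceil$ for the independent design. With $\varphi$ as in Section 5, put

$$\beta^2=\min\Big(\frac{M_0}{\|\varphi^{(r)}\|^2},\frac{\sigma^2}2\Big),\qquad\varphi_k(t)=\beta K^{-r}\varphi\big(Kt-k+\tfrac12\big),\quad1\le k\le K .$$

Here norms of $\varphi$ and its derivatives are taken over $\mathbb R$. The $\varphi_k$ have disjoint supports in $[0,1]$.

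For $\omega\in\{\pm1\}^K$, let $X$ be the nonrandom function $g_\omega=\sum_k\omega_k\varphi_k$. Its law lies in $\mathcal P$, because $J(g_\omega)=\beta^2\|\varphi^{(r)}\|^2\le M_0$.

Draw $\omega$ uniformly, and guess $\omega_k$ by the sign of $\int\tilde g\varphi_k$. Given the design, at least $K/2$ of these guesses each fail with probability at least $1/7$:

* **Common design.** At least $K/2$ of the supports contain no design point. The data do not depend on the corresponding signs.
* **Independent design.** There are $N$ points, so at least $K/2$ of the supports contain at most $2N/K$ of them. For such $k$,
$$\sum_{i,j}\varphi_k(T_{ij})^2\le2\beta^2NK^{-2r-1}\le\sigma^2 .$$
Condition on the other signs and apply the Gaussian fact.

So the number $W$ of wrong guesses has $\mathbb EW\ge K/14$. Since $W\le K$, we get $\mathbb P(W>K/28)\ge1/28$.

A wrong guess forces $|\int(\tilde g-g_\omega)\varphi_k|\ge\|\varphi_k\|^2$. By Bessel's inequality,

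$$\|\tilde g-g_\omega\|^2\ge W\beta^2\|\varphi\|^2K^{-2r-1}.$$

Hence, for some $\omega$,

$$\mathbb P\Big(\|\tilde g-g_\omega\|^2>\tfrac1{28}\beta^2\|\varphi\|^2K^{-2r}\Big)\ge\frac1{28}.$$

In both designs, $K^{-2r}$ is at least $4^{-r}$ times the first term of $\rho$. ∎

This completes the proofs of Theorems 1 and 2.

## 7. The two corrections are necessary

Nothing in this section is used above.

**The variance bound.** The constant curves in (9) have $J(X)=0$, whatever $V$ is. So over the class defined by $\mathbb EJ(X)\le M_0$ alone, every estimator satisfies $\sup\mathbb P(\|\tilde g-g_0\|^2>R)\ge1/7$ for every $n$ and every $R$.

**Very small $\lambda$.** Two nearby design points can force an almost interpolating spline to have a steep slope. The next result measures the resulting error.

**Proposition 5.** *Let $r\ge2$ and $X=0$, and let the errors be Gaussian. Let $m\ge2r$ be even and $0<\lambda\le m^{-2r}$. There is a common design of $m$ distinct points, with all gaps at most $2/m$, such that*

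$$\mathbb P\Big(\|\hat g\|^2\ge c_r\sigma^2\,\frac{m^{-2r}n^{-1}}{\lambda}\Big)\ge\frac14,$$

*where $c_r>0$ depends only on $r$.*

If $\lambda=o(\min(m^{-2r},n^{-1}))$, this error is of larger order than $m^{-2r}+n^{-1}$. So the range of $\lambda$ in case 1 cannot be extended downward.

*Proof.* Put $h=2/m$, $\Lambda=\lambda h^{-2r}\le1$ and $z_k=(k-\frac12)h$ for $1\le k\le m/2$. Use the design points $z_k\pm\delta h$, where $\delta\in(0,\frac14]$ is chosen below. Let $\bar Y(x)$ be the average observation at $x$, and write

$$\Delta_kf=f(z_k+\delta h)-f(z_k-\delta h),\qquad F=h\sum_k(\Delta_k\bar Y)^2 .$$

Define $F'$ like $F$, with sums in place of differences. Then $\|\bar Y\|_T^2=(F+F')/4$. The variables $F$ and $F'$ are independent, and each has the law of $(2\sigma^2/n)\chi^2_q/q$ with $q=m/2$.

With probability $1/4$, $F$ lies above their common median and $F'$ lies below it. The medians of $\chi_q^2/q$ are positive and tend to $1$. So on this event, for an absolute constant $c>0$,

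$$\|\bar Y\|_T^2\le F/2,\qquad F\ge c\sigma^2/n.\tag{10}$$

Take a smooth $\psi$ supported in $(-\frac12,\frac12)$, with $\psi(t)=t$ for $|t|\le\frac14$. Put $\psi_k(t)=\psi((t-z_k)/h)$. Differentiating (1) in the direction $\psi_k$ and integrating by parts gives

$$\tfrac12h\delta\,(\Delta_k\bar Y-\Delta_k\hat g)=(-1)^r\lambda\int\hat g\,\psi_k^{(2r)} .$$

The $\psi_k$ have disjoint supports, so Cauchy–Schwarz gives

$$h\sum_k(\Delta_k\bar Y-\Delta_k\hat g)^2\le C_r\Lambda^2\delta^{-2}\|\hat g\|^2 .$$

For $r\ge2$, the Sobolev embedding [1] states that $\max_{[0,1]}|f'|^2\le C_r(\|f\|^2+J(f))$ on $H$. Rescaling it to each interval $[z_k-h/2,z_k+h/2]$ gives

$$h\sum_k(\Delta_k\hat g)^2\le C_r\delta^2\big(\|\hat g\|^2+h^{2r}J(\hat g)\big).$$

Comparison with $g=0$ in (1) gives $h^{2r}J(\hat g)\le\|\bar Y\|_T^2/\Lambda$. Altogether, for some $A\ge16$ depending only on $r$,

$$F\le A\big(\Lambda^2\delta^{-2}+\delta^2\big)\|\hat g\|^2+A\delta^2\Lambda^{-1}\|\bar Y\|_T^2 .$$

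Choose $\delta^2=\Lambda/A$. When (10) holds, we obtain $c\sigma^2/(2n)\le F/2\le(A^2+1)\Lambda\|\hat g\|^2$, which is the claim. ∎

## References

1. R. A. Adams and J. J. F. Fournier, *Sobolev Spaces*, 2nd ed., Academic Press, 2003.
2. P. Assouad, Deux remarques sur l'estimation, *C. R. Acad. Sci. Paris Sér. I* 296 (1983), 1021–1024.
3. T. T. Cai and M. Yuan, Optimal estimation of the mean function based on discretely sampled functional data: phase transition, *Ann. Statist.* 39 (2011), 2330–2355; arXiv:1202.5134.
4. A. Caponnetto and E. De Vito, Optimal rates for the regularized least-squares algorithm, *Found. Comput. Math.* 7 (2007), 331–368.
5. N. Gupta and B. K. Sriperumbudur, Minimax optimal estimation of mean and covariance functions with spectral regularization, arXiv:2603.18311 (2026).
6. I. Kalogridis and S. Van Aelst, Robust optimal estimation of location from discretely sampled functional data, *Scand. J. Statist.* (2023); arXiv:2008.00782.
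7. J. Mourtada and L. Rosasco, An elementary analysis of ridge regression with random design, arXiv:2203.08564 (2022).
8. D. L. Ragozin, Error bounds for derivative estimates based on spline smoothing of exact or noisy data, *J. Approx. Theory* 37 (1983), 335–355.
9. A. B. Tsybakov, *Introduction to Nonparametric Estimation*, Springer, 2009.
10. H. Wendland and C. Rieger, Approximate interpolation with applications to selecting smoothing parameters, *Numer. Math.* 101 (2005), 729–748.
11. L. Xiao, Asymptotic properties of penalized splines for functional data, *Bernoulli* 26 (2020), 2847–2875.
12. X. Zhang and J.-L. Wang, From sparse to dense functional data and beyond, *Ann. Statist.* 44 (2016), 2281–2321.
13. *Robust multidimensional location estimation from discretely sampled functional data*, arXiv:2611.36467 (2026).
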